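\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{cor}{Corollary}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\fg{\mathfrak g}
\newcommand\fm{\mathfrak m}

\begin{document}

\title{Identifiability of partially observed diffusions with correlated noise, with application to the consistency of MLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that a hidden diffusion on a compact manifold, observed in a white noise that is correlated with its own driving noise, is determined by the law of the observation under an explicit Lie bracket condition. The state space, its dimension, the drift, the diffusion matrix, the correlation and the observation function are all recovered, up to a change of coordinates. The condition holds on an open and dense set of models in every dimension, provided the observation has at least two components or the noise is additive. The proof is based on a central polynomial of the matrix algebra. For scalar models we also find the exceptions, outside a finite-dimensional family. As a consequence, the maximum likelihood estimator (MLE) over a finite parameter set in the latent price model of Nadtochiy and Yin is consistent without their monotonicity conjecture and without any price data.
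\end{abstract}

\section{Introduction}

This paper addresses the following question: which features of a hidden diffusion can be learned from an arbitrarily long noisy observation of it? The models in question are given by \eqref{eq.X}--\eqref{eq.Y} below. Their distinguishing feature is that the observation noise also drives the signal, as it does, for example, when an order flow moves a latent price.

Every large-sample result for MLE depends on the answer. The general consistency theorems for hidden Markov chains \cite{DMOH} and for partially observed diffusions on a torus with independent noises \cite{EN} give convergence to the set of parameters that produce the true law of the observation, and they do not describe this set. Finer results, such as \cite{Ch} and \cite{GG}, include identifiability among their hypotheses. Nadtochiy and Yin \cite{NY} allow for correlated noise and observe that, for a finite parameter set, consistency is equivalent to identifiability. They give a sufficient condition in terms of test processes, which has to be checked for each family of models. In the presence of correlation, they check it for one family with three parameters, with the help of additional data and of an invertibility assumption whose general validity is left as a conjecture.

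For finite-state signals, the identifiability problem goes back to \cite{BK}, and generic identifiability is classical \cite{Pe}, \cite{AMR}. For continuous state spaces, the available approach removes an independent noise by deconvolution (see \cite{GLL}, where even the law of the noise is unknown), and then recovers the state $X$ from the noiseless output $h(X)$. The second step is the subject of the embedding theorems \cite{Ta}, \cite{Ae} for deterministic dynamics, and of recent work on latent stochastic differential equations \cite{WWLGZ}, \cite{WQ}.

With correlated noise, the first step is not available, and its conclusion can be false. In the linear Gaussian case, the same observation typically has a continuum of minimal realizations with different noise correlations \cite{LP}. In Section \ref{se:general}, we give two smooth elliptic models on the circle with the same law of the observation and with different laws of $h(X)$. To the best of our knowledge, no nonparametric identifiability theorem has been available for nonlinear diffusions with correlated noise.

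The main result of this work is that such ambiguity is exceptional. Theorem \ref{thm:main} shows that, under a bracket condition of H\"ormander type, the only models of the same or smaller dimension that reproduce the law of the observation are the lifts of the true model to its covering spaces. No bracket condition beyond the standing nondegeneracy is imposed on the competing model. Theorem \ref{thm:generic} shows that the condition is open and dense, for two or more observation channels and general noise, and for any number of channels and additive noise. These theorems yield the consistency of MLE over finite sets of models, and $\sqrt T$-consistent estimators in smooth families. Theorem \ref{thm:scalar} treats scalar models with measurable coefficients, by a criterion that is also necessary in the smooth case. It implies that the latent price model of \cite{NY} is identifiable from the order flow alone.

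The proof of Theorem \ref{thm:main} is algebraic. The law of the observation determines certain expectations of all noncommutative polynomials in the operators of the Zakai equation, whose Lie algebra is familiar in filtering theory \cite{BC}. With correlation, all these operators are genuinely differential. We exhibit a polynomial, depending only on the dimension $q$, that turns first-order operators into a multiplication operator. It is Regev's central polynomial for $(q+1)\times(q+1)$ matrices, whose nonvanishing is a theorem of Formanek \cite{Fo}. The idea of lowering the order by alternation comes from the theory of identities of vector fields. In particular, Razmyslov \cite{Ra} used multialternating polynomials to recover the functions on a variety from its Lie algebra of vector fields; see also \cite{Dz}. The proof of Theorem \ref{thm:generic} follows the transversality method of Lobry \cite{Lo}.

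Three questions are not settled here: the case of a single observation channel with general state-dependent noise, non-compact state spaces, and the consistency of MLE itself over infinite parameter sets in the presence of correlation.

\section{Identifiability of partially observed diffusions}\label{se:general}

Let $M$ be a compact connected smooth manifold without boundary, of dimension $q\geq1$. The main example is a torus, which corresponds to periodic coefficients on $\RR^q$. The signal $X$ in $M$ and the observation $Y$ in $\RR^m$ satisfy
\begin{align}
dX_t&=b(X_t)\,dt+\sum_{j=1}^d\sigma_j(X_t)\circ dB^j_t+\sum_{i=1}^mV_i(X_t)\circ dW^i_t,\label{eq.X}\\
dY_t&=h(X_t)\,dt+dW_t,\qquad Y_0=0.\label{eq.Y}
\end{align}
Here $B$ and $W$ are independent standard Brownian motions, $b,\sigma_j,V_i$ are smooth vector fields, and $h:M\to\RR^m$ is smooth. A system driven by correlated Brownian motions, as in \cite{NY}, takes this form after orthogonalization. We assume that the fields $\sigma_j,V_i$ and their iterated brackets span every tangent space, which holds in particular in the elliptic case. Then $X$ is uniformly ergodic, and its invariant law $\pi$ has full support. Unless stated otherwise, $X_0$ has the law $\pi$ and is independent of $(B,W)$.

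We regard vector fields as differential operators and functions as multiplication operators. The law of $(X,Y)$ is determined by
\[
\cL:=b+\tfrac12\sum_j\sigma_j^2+\tfrac12\sum_iV_i^2,\qquad D_i:=V_i+h_i,\quad i=1,\dots,m.
\]
We call $\theta=(M,\cL,D)$ a \emph{model}, and we write $\tilde\PP^\theta$ for the law of $(X,Y)$ and $\PP^\theta$ for the law of $Y$. The number $m$ is the same for all models.

A model $\theta'=(M',\cL',D')$ is a \emph{lift} of $\theta$ if there is a smooth covering map $\Phi:M'\to M$ such that
\[
\cL'(\varphi\circ\Phi)=(\cL\varphi)\circ\Phi,\qquad D_i'(\varphi\circ\Phi)=(D_i\varphi)\circ\Phi,\qquad\varphi\in C^\infty(M).
\]
The two models are \emph{isomorphic} if $\Phi$ is a diffeomorphism. For a lift, $(\Phi(X),Y)$ has the law $\tilde\PP^\theta$ under $\tilde\PP^{\theta'}$. Thus no observation can distinguish a model from its lifts.

We work in one of two classes of models.
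\begin{itemize}
\item The \emph{general class} consists of all models. In this class, $\fg$ denotes the real Lie algebra generated by $D_1,\dots,D_m$.
\item The \emph{additive class} consists of the models on tori with constant $\sigma_j$ and $V_i$. In this class, $\fg$ is generated by the operators $D_i$ and $[D_i,\cL]$.
\end{itemize}
In both cases, every $Z\in\fg$ is a \emph{first-order operator}: the sum of a vector field $v_Z$ and a function, either of which may vanish. The $k$-jet of such an operator at a point is the collection of the derivatives of its coefficients up to order $k$.

\begin{ass}\label{ass:1}
(i) For every $x\in M$, every $3$-jet at $x$ of a first-order operator is the jet of an element of $\fg$.

(ii) For all $x\neq x'$ in $M$, there is $Z\in\fg$ with $v_Z(x)\neq0$ and $v_Z(x')=0$.
\end{ass}

\begin{theorem}\label{thm:main}
Let $\theta$ and $\theta'$ belong to the same class, and let $\theta$ satisfy Assumption \ref{ass:1}.
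\begin{itemize}
\item If $\dim M'\leq\dim M$, then $\PP^{\theta'}=\PP^\theta$ if and only if $\theta'$ is a lift of $\theta$.
\item If $\theta'$ has any dimension and satisfies Assumption \ref{ass:1}, then $\PP^{\theta'}=\PP^\theta$ if and only if the two models are isomorphic.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:generic}
Let $q\geq1$ be arbitrary. Assumption \ref{ass:1} holds for an open and dense set, in the $C^\infty$ topology,
\begin{itemize}
\item of pairs $(V,h)$ in the general class, if $m\geq2$, irrespective of $b$ and $\sigma$;
\item of pairs $(b,h)$ in the additive class, for any $m\geq1$ and any $(\sigma,V)$ with $V_1\neq0$.
\end{itemize}
\end{theorem}

We first discuss the statistical meaning of these results. Assumption \ref{ass:1} is a rank condition on finitely many brackets (see the Appendix). It is checked by differentiating the coefficients, and it involves neither the filter nor an invariant measure. Once it holds, the partially observed model is identifiable exactly when the fully observed one is identifiable up to a change of coordinates.

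Denote by $L_T(\theta)$ the density of the law of $Y_{[0,T]}$ under $\theta$ with respect to the Wiener measure. An MLE over a set $\Theta$ is any maximizer $\hat\theta_T$ of $L_T$ on $\Theta$.

\begin{cor}\label{cor:MLE}
Let $\Theta$ be a finite set of models of one class, of dimensions at most $q$, and let $\theta\in\Theta$ have dimension $q$ and satisfy Assumption \ref{ass:1}. Then, $\PP^\theta$-a.s., $\hat\theta_T$ is a lift of $\theta$ for all large $T$. In particular, MLE is strongly consistent if $\Theta$ contains no other lift of $\theta$.
\end{cor}

\begin{cor}\label{cor:root}
Consider a smooth family of elliptic models of one class on $M$, indexed by a neighborhood of a compact set $\Theta\subset\RR^p$. Assume that the models in $\Theta$ satisfy Assumption \ref{ass:1} and are pairwise non-isomorphic. Assume also that there are no $\theta\in\Theta$, $u\in\RR^p\setminus\{0\}$ and vector field $\xi$ for which the derivatives at $\theta$ in the direction $u$ satisfy
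\begin{equation}\label{eq.trivial}
\partial_u\cL=[\xi,\cL],\qquad\partial_uD_i=[\xi,D_i],\quad i=1,\dots,m.
\end{equation}
Then there is an estimator $\bar\theta_T$, based on finitely many empirical moments of $Y_{[0,T]}$, with $\EE^\theta|\bar\theta_T-\theta|^2=O(1/T)$ for all $\theta\in\Theta$.
\end{cor}

The following example, an intertwining in the spirit of \cite{RP}, shows that some condition is needed. Let $M=\RR/2\pi\ZZ$, $m=1$, $A>1/2$, and let $w>0$ be smooth. Consider the additive models $\cL=A\partial^2+b\,\partial$, $D=\partial+h$, with
\[
(b,h)=\big(A(w-w'/w),\,w\big)\qquad\text{and}\qquad(\tilde b,\tilde h)=\big(A(w+w'/w),\,w+w'/w\big).
\]
With $K:=1+w^{-1}\partial$, we have the factorizations
\[
\cL+vD=(Aw\partial+vw)K,\qquad\tilde\cL+v\tilde D=K(Aw\partial+vw),\qquad v\in\RR.
\]
Hence $K$ intertwines the two families of operators. Moreover, $K1=1$, and $\tilde\pi K=\pi$ by the uniqueness of the invariant distribution. By formula \eqref{eq.exp} below, the two observations have the same law. For $w=2+\cos x$, we have $h\leq3$, whereas $\tilde h(x)>3$ for small $x<0$. Thus even the range of $h(X)$ is not determined.

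\medskip

The rest of this section proves Theorem \ref{thm:main} and the corollaries. Theorem \ref{thm:generic} is proved in the Appendix.

Put $N:=(q+1)^2$, and split $\{1,\dots,N\}$ into consecutive blocks $I_1,\dots,I_{q+1}$ of lengths $1,3,\dots,2q+1$. Regev's polynomial in the noncommuting variables $z_1,\dots,z_N,\bar z_1,\dots,\bar z_N$ is
\[
R(z;\bar z):=\sum_{\tau,\bar\tau\in S_N}\mathrm{sgn}(\tau)\,\mathrm{sgn}(\bar\tau)\prod_{k=1}^{q+1}\Big(\prod_{j\in I_k}z_{\tau(j)}\prod_{j\in I_k}\bar z_{\bar\tau(j)}\Big),
\]
with all products taken in increasing order. It is multilinear, and alternating in $z$ and in $\bar z$ separately. Formanek's theorem \cite{Fo} states that, in characteristic zero, $R$ takes only scalar values on $(q+1)\times(q+1)$ matrices and does not vanish identically on them. As $N$ is the dimension of the matrix algebra, $R(z;\bar z)$ is a nonzero multiple of the identity whenever $z$ and $\bar z$ are bases of this algebra.

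\begin{proposition}\label{prop:Regev}
(a) If $Z_1,\dots,Z_N,\bar Z_1,\dots,\bar Z_N$ are first-order operators on a manifold of dimension at most $q$, then $R(Z;\bar Z)$ is the multiplication by a smooth function.

(b) In dimension $q$, the differential of this function at a point depends only on the $3$-jets of the operators there. It can be made equal to any covector by a choice of these jets.
\end{proposition}

\begin{proof}
The statements are local. Adding dummy variables if necessary, we work in $\RR^q$, near the origin. Let $\fm^k$ be the space of smooth functions that are $O(|x|^k)$ at the origin; for $k\leq0$, it contains all smooth functions. Say that $Z$ has \emph{weight} $j$ if $Z\fm^k\subset\fm^{k+j}$ for all $k\in\ZZ$. Weights add under composition. The operator $\sum_iv_i\partial_i+f$ has weight $j$ if $v_i\in\fm^{j+1}$ and $f\in\fm^j$. Thus every first-order operator has weight $-1$. Weight $0$ is ensured by $q$ linear conditions, and weight $1$ by $q^2+1$ further linear conditions.

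\smallskip
{\bf Step 1}. By the alternating property, $R$ does not change if a constant multiple of one $Z_j$ is added to another, and it at most changes sign if the $Z_j$ are permuted. By Gaussian elimination, we may therefore assume that the first $q$ operators have weight $-1$, the next $q^2+1$ have weight $0$, and the remaining ones have weight $1$. The number of the remaining ones is $N-q-(q^2+1)=q$, so the weights sum to zero. The same applies to $\bar Z$.

Hence every monomial of $R(Z;\bar Z)$ maps $\fm^1$ into itself. Applying this to $\varphi-\varphi(0)$, we obtain
\[
\big(R(Z;\bar Z)\varphi\big)(0)=\varphi(0)\,\big(R(Z;\bar Z)1\big)(0).
\]
The base point is arbitrary, so (a) follows.

\smallskip
{\bf Step 2}. Suppose that $Z_N$ has a vanishing $2$-jet at the origin, so that it has weight $2$. Elimination among $Z_1,\dots,Z_{N-1}$ now gives the total weight $-q+(q-1)+2=1$. Hence the function $R(Z;\bar Z)$ vanishes at the origin. The same holds for each of the $2N$ arguments. By multilinearity and translation invariance, the value of $R(Z;\bar Z)$ at any point is a fixed multilinear form in the $2$-jets at that point. Its differential therefore depends only on the $3$-jets.

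\smallskip
{\bf Step 3}. Take for both $Z$ and $\bar Z$ the $N$ operators
\[
\partial_i,\qquad x_i\partial_j,\qquad1,\qquad x_i\Big(1-\sum_kx_k\partial_k\Big),\qquad1\leq i,j\leq q.
\]
They preserve the space of affine functions. In its basis $1,x_1,\dots,x_q$, the first, second and fourth groups act as the matrix units $x_i\mapsto1$, $x_j\mapsto x_i$ and $1\mapsto x_i$. Together with the identity, these form a basis of the matrix algebra. By Formanek's theorem, $R(Z;\bar Z)1$ is a nonzero constant.

Now multiply $Z_1$ by a compactly supported function that equals one near the origin. The function $R(Z;\bar Z)$ is then nonzero near the origin and zero far from it. Its differential is thus nonzero at some point. An affine change of coordinates moves this point to the origin, and this differential to any prescribed nonzero covector.
\end{proof}

Let $w$ be a noncommutative polynomial in $m+1$ variables. We say that $w$ is \emph{scalar} for $\theta$ if $w(\cL,D)$ is the multiplication by a function, which we denote by $w^\theta$.

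\begin{proposition}\label{prop:law}
Assume that $\PP^\theta=\PP^{\theta'}$ and that $w_1,\dots,w_r$ are scalar for both models. Put $F:=(w_1^\theta,\dots,w_r^\theta)$ and $F':=(w_1^{\theta'},\dots,w_r^{\theta'})$. Then the law of $(F(X),Y)$ under $\tilde\PP^\theta$ equals the law of $(F'(X),Y)$ under $\tilde\PP^{\theta'}$.
\end{proposition}

\begin{proof}
For $v\in\RR^m$, define
\[
P^v_t\varphi(x):=\tilde\EE^\theta\big[\varphi(X_t)\exp(v\cdot Y_t-|v|^2t/2)\,\big|\,X_0=x\big].
\]
Since $d\langle\varphi(X),W^i\rangle_t=V_i\varphi(X_t)\,dt$, It\^o's formula shows that $P^v$ is the semigroup generated by $\cL+v\cdot D$. By the smoothness of stochastic flows, it acts continuously on $C^\infty(M)$, and $t\mapsto P_t^v\varphi$ is smooth on $[0,\infty)$ with values in this space. The Markov property gives, with $s_j:=t_1+\dots+t_j$,
\begin{equation}\label{eq.exp}
\EE^\theta\exp\sum_{j=1}^n\Big(v_j\cdot(Y_{s_j}-Y_{s_{j-1}})-\tfrac12|v_j|^2t_j\Big)=\pi\big(P^{v_1}_{t_1}\cdots P^{v_n}_{t_n}1\big).
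\end{equation}
The right hand side is therefore the same for both models. Differentiation at $t_j=0$ replaces the $j$-th factor by $\cL+v_j\cdot D$, and linear combinations over $v_j$ replace it by $\cL$ or by any $D_i$. We can do this for any number of factors. Hence
\begin{equation}\label{eq.words}
\pi\big(\omega_0(\cL,D)\,P^{v_1}_{t_1}\,\omega_1(\cL,D)\cdots P^{v_n}_{t_n}\,\omega_n(\cL,D)1\big)
\end{equation}
is the same for both models, for all noncommutative polynomials $\omega_0,\dots,\omega_n$.

Choose $\omega_j=g_j(w_1,\dots,w_r)$, where the $g_j$ are monomials. Then \eqref{eq.words} is the expectation of $\prod_jg_j(F(X_{s_j}))$ multiplied by the exponential in \eqref{eq.exp}. As $F$ and $F'$ are bounded, these expectations determine the finite-dimensional distributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the ``only if'' parts need a proof. Assume that $\PP^\theta=\PP^{\theta'}$ and $\dim M'\leq q=\dim M$.

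\smallskip
{\bf Step 1}. We construct an embedding of $M$. Let $\mathcal C$ be the linear span of the functions $R(Z;\bar Z)$ with all arguments in $\fg$. By Assumption \ref{ass:1}(i) and Proposition \ref{prop:Regev}(b), their differentials span every cotangent space.

For $Z_0\in\fg$ and $\varphi\in\mathcal C$, we have $v_{Z_0}\varphi=[Z_0,\varphi]\in\mathcal C$, because $[Z_0,\cdot]$ is a derivation that preserves $\fg$. Suppose that all functions in $\mathcal C$ agree at two points $x\neq x'$, and take $Z_0$ as in Assumption \ref{ass:1}(ii). Then $v_{Z_0}\varphi(x)=v_{Z_0}\varphi(x')=0$ for all $\varphi\in\mathcal C$. This forces $v_{Z_0}(x)=0$, a contradiction. So $\mathcal C$ separates points.

By compactness, finitely many functions in $\mathcal C$ form an immersion, which separates all pairs in a neighborhood of the diagonal. Finitely many more separate the remaining pairs. We obtain an embedding $F:M\to\RR^r$ with components in $\mathcal C$.

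\smallskip
{\bf Step 2}. We construct the covering map. Fix an expression of each component of $F$ through $R$ and Lie polynomials in the generators of $\fg$. These Lie polynomials give first-order operators in the model $\theta'$ as well. By Proposition \ref{prop:Regev}(a), the chosen expressions are scalar for $\theta'$, and they define a smooth map $F':M'\to\RR^r$.

By Proposition \ref{prop:law}, $F(X_0)$ and $F'(X_0)$ have the same law in their respective models. Comparing the supports, we find $F(M)=F'(M')$. Thus $\Phi:=F^{-1}\circ F'$ is a smooth map of $M'$ onto $M$, and
\begin{equation}\label{eq.proj}
(\Phi(X),Y)\text{ has the law }\tilde\PP^\theta\text{ under }\tilde\PP^{\theta'}.
\end{equation}

Next, let a Lie polynomial in the generators take the values $Z$ and $Z'$ in the two models. Its commutators with the expressions for $F$ are scalar, with values $v_ZF$ and $v_{Z'}F'$. The same support argument shows that $(F,v_ZF)$ and $(F',v_{Z'}F')$ have the same range. As $F$ is an embedding, this means $d\Phi(v_{Z'})=v_Z\circ\Phi$. The fields $v_Z$ span every tangent space of $M$, so $\Phi$ is a submersion. Consequently, $\dim M'=q$, and $\Phi$ is a local diffeomorphism of compact connected manifolds. It is therefore a covering, with a finite number $k$ of sheets.

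\smallskip
{\bf Step 3}. It remains to exclude that $\cL'$ or $h'$ differ between the sheets. Let $\theta''$ be the lift of $\theta$ along $\Phi$. Its invariant law is the lift of $\pi$ divided by $k$. Hence, under $\tilde\PP^{\theta''}$ and given the path of $(\Phi(X),Y)$, the path of $X$ is uniformly distributed over the $k$ continuous lifts of $\Phi(X)$.

By \eqref{eq.proj}, $(\Phi(X),Y)$ has the same law under $\tilde\PP^{\theta'}$ and $\tilde\PP^{\theta''}$. It follows that $\tilde\PP^{\theta'}\leq k\,\tilde\PP^{\theta''}$. Both measures are invariant under the time shifts of $X$ and of the increments of $Y$, and the second one is ergodic. By Birkhoff's theorem, they coincide. Then so do the semigroups $P^v$ and their generators, and $\theta'=\theta''$.

\smallskip
This proves the first claim. For the second, we may assume $\dim M'\leq\dim M$ by symmetry, so that $\theta'$ is a lift of $\theta$. Two distinct points of one fiber would violate Assumption \ref{ass:1}(ii) for $\theta'$. Hence $k=1$.
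\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MLE}]
If $\theta'\in\Theta$ is not a lift of $\theta$, then $\PP^{\theta'}\neq\PP^\theta$. Choose a bounded functional of the increments of $Y$ over a finite window that has different means under these laws. Its averages over consecutive windows converge a.s. to the respective means, so the two laws are singular. The positive $\PP^\theta$-martingale $L_T(\theta')/L_T(\theta)$ converges a.s. to the density of the absolutely continuous part of $\PP^{\theta'}$, which is zero. As $\Theta$ is finite, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:root}]
All the quantities below are smooth in the parameter, by elliptic and parabolic regularity. Suppose that all the moments \eqref{eq.exp} have zero derivative at $\theta\in\Theta$ in a direction $u\neq0$. Then the same is true of \eqref{eq.words}. We use the subscript $s$ for the model $\theta+su$, and a dot for the derivative at $s=0$. Let $F_s$ be given by the scalar polynomials that produce the embedding $F_0=F$. Then
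\begin{equation}\label{eq.lin}
\pi_s\big(g_1(F_s)\big)\qquad\text{and}\qquad\pi_s\big(g_1(F_s)\,(\cL_s+v\cdot D_s)\,g_2(F_s)\big)
\end{equation}
have zero derivative at $s=0$ for all polynomials $g_1,g_2$. By approximation in $C^3$ on compact sets, this holds for all smooth $g_1,g_2$.

Choose $g_1$ that vanishes on $F(M)$ and whose gradient there is the normal component of $\dot F$. The first expression in \eqref{eq.lin} shows that this component is zero. Thus $\dot F=\xi F$ for a vector field $\xi$. Transport the model $\theta+su$ by the time-$s$ flow of $\xi$. This preserves \eqref{eq.lin} and makes $\dot F=0$. Every smooth function on $M$ is a smooth function of $F$. Hence, for the transported family, \eqref{eq.lin} gives first $\dot\pi=0$ and then $\dot\cL+v\cdot\dot D=0$ for all $v$. For the original family, this is \eqref{eq.trivial}, a contradiction.

Thus the moments \eqref{eq.exp} separate tangent vectors and, by Theorem \ref{thm:main}, points of $\Theta$. By compactness, a finite vector $G(\theta)$ of them satisfies $|G(\theta)-G(\theta')|\geq c|\theta-\theta'|$ on $\Theta$, with $c>0$. Its empirical version $\hat G_T$, an average over consecutive windows, has mean square error $O(1/T)$ by the uniform ergodicity of $X$. A measurable minimizer $\bar\theta_T$ of $|G(\cdot)-\hat G_T|$ on $\Theta$ satisfies $c|\bar\theta_T-\theta|\leq2|\hat G_T-G(\theta)|$.
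\end{proof}

\section{Scalar models and the latent price model}\label{se:scalar}

In one dimension, we can dispense with smoothness and locate the exceptions. A scalar model with additive noise and nonzero correlation takes, after a linear change of the variable $X$, the form
\begin{equation}\label{eq.scalar}
dX_t=b(X_t)\,dt+\sqrt{2A-1}\,dB_t+dW_t,\qquad dY_t=h(X_t)\,dt+dW_t,
\end{equation}
with a constant $A\geq1/2$. We assume only that $b$ and $h$ are bounded Borel functions with a common period, and that $X$ is stationary modulo this period. The period is not assumed to be known. Here $\cL=A\partial^2+b\,\partial$ and $D=\partial+h$.

Write $h=\bar h+g'$, where $\bar h$ is the mean of $h$ over a period and $g$ is periodic and Lipschitz. Then
\begin{align*}
&e^gDe^{-g}=\partial+\bar h,\qquad H:=e^g\cL e^{-g}=A\partial^2+f\partial+U,\\
&f:=b-2Ag',\qquad U:=-Ag''+A(g')^2-bg',
\end{align*}
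where $U$ is understood as a distribution. Let $f_n$ and $U_n$ be the coefficients of $e^{inx}$ in the Fourier series of $f$ and $U$. Let $\cN$ be the set of real frequencies $n\neq0$ with $(f_n,U_n)\neq(0,0)$. This set is symmetric. The models for which it has at most two elements form a finite-dimensional family, which we leave aside.

\begin{theorem}\label{thm:scalar}
Assume that $\cN$ has more than two elements. If
\begin{equation}\label{eq.cond}
\text{neither $U$ nor $U-f'$ is a linear combination of $1$ and $f$,}
\end{equation}
then every model $(\tilde A,\tilde b,\tilde h)$ of the form \eqref{eq.scalar} with the same law of $Y$ satisfies $\tilde A=A$ and $(\tilde b,\tilde h)=(b,h)(\cdot+x_0)$ a.e., for some $x_0\in\RR$. If $b$ and $h$ are smooth, then \eqref{eq.cond} is also necessary for this conclusion.
\end{theorem}

In the latent price model of \cite{NY}, the price $X$ and the order flow $Y$ satisfy
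\[
dX_t=\alpha\beta\mu(X_t)\,dt+\sigma\,dB_t,\qquad dY_t=\frac1\alpha\,dX_t+\sqrt{\bar\sigma^2-\sigma^2/\alpha^2}\,d\tilde W_t.
\]
Here $\mu(x)=(x\bmod1)-1/2$, the Brownian motions $B,\tilde W$ are independent, and $\bar\sigma$ is known from the quadratic variation of $Y$. The unknown parameter is $\theta=(\alpha,\beta,\sigma^2)$, with $\alpha,\beta>0$ and $0<\sigma<\alpha\bar\sigma$. The consistency result of \cite{NY} uses the bid and ask quotes to eliminate one parameter, and it requires the invertibility assumption mentioned in the introduction. Neither is needed.

\begin{cor}
In the latent price model, the stationary law of the order flow determines $\theta$. For any finite parameter set and any law of $X_0$, the MLE based on $Y$ alone is strongly consistent.
\end{cor}

\begin{proof}
Put $\kappa:=\sigma^2/(\alpha\bar\sigma)$. The pair $(X/\kappa,Y/\bar\sigma)$ satisfies \eqref{eq.scalar} with
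\[
A=\frac{\sigma^2}{2\kappa^2},\qquad h(x)=\frac\beta{\bar\sigma}\,\mu(\kappa x),\qquad b=2Ah.
\]
Thus $\bar h=0$, $f=0$ and $U=-A(h'+h^2)$. The jumps of $h$ produce point masses in $U$. Hence $\cN$ is infinite and \eqref{eq.cond} holds. By Theorem \ref{thm:scalar}, the law of $Y$ determines $A$, as well as the minimal period and the amplitude of $h$. These give $\kappa$, $\beta$, $\sigma^2=2A\kappa^2$ and $\alpha=\sigma^2/(\kappa\bar\sigma)$. Consistency follows as in Corollary \ref{cor:MLE}, since the ergodic averages used there have the same limits for every initial law.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scalar}}

The matrix of $H$ in the Fourier basis $(e^{ikx})$ is
\begin{equation}\label{eq.matrix}
H_{k,k}=-Ak^2+ikf_0+U_0,\qquad H_{k+n,k}=Q_n(k):=ikf_n+U_n,\quad n\neq0.
\end{equation}
We set an entry equal to zero if one of its indices is not a frequency of the chosen period. Objects of the second model carry a tilde.

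\medskip
{\bf Step 1}. We show that the law of $Y$ determines $\bar h$ and all the products
\begin{equation}\label{eq.cycles}
H_{0,k_1}H_{k_1,k_2}\cdots H_{k_l,0},\qquad l\geq1,\quad k_1,\dots,k_l\in\RR.
\end{equation}
Formula \eqref{eq.exp} remains valid for bounded measurable $b$ and $h$, with the semigroups acting on periodic $L^2$ functions. After conjugation by $e^g$, its right hand side becomes
\begin{equation}\label{eq.gauge}
e^{\bar h\sum_jv_jt_j}\,\big\langle p,\,e^{t_1(H+v_1\partial)}\cdots e^{t_n(H+v_n\partial)}e^g\big\rangle,
\end{equation}
where the bounded positive function $p$ is the density of $\pi$ multiplied by $e^{-g}$.

Let $\tau_s$ be the translation by $s$. We claim that $e^{tH+s\partial}\to\tau_s$ strongly in $L^2$ as $t\downarrow0$. Indeed, $H$ is bounded from $W^{1,2}$ to $W^{-1,2}$, and $\langle Hu,u\rangle\leq-\frac A2\|u'\|^2+C\|u\|^2$ for real $u$. For any $v$, the function $u_t:=\tau_{-vt}e^{t(H+v\partial)}u_0$ solves $\partial_tu_t=\tau_{-vt}H\tau_{vt}u_t$. The translates of $H$ satisfy the same two bounds. Hence, for $t\leq1$ and uniformly in $v$, the energy estimate gives
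\[
\|u_t\|\leq e^{Ct}\|u_0\|,\qquad\|u_t-u_0\|_{W^{-1,2}}\leq C\int_0^t\|u_r\|_{W^{1,2}}\,dr\leq C'\sqrt t\,\|u_0\|.
\]
Take $v=s/t$. Then $u_t\to u_0$ weakly and, by the bound on the norm, strongly. This proves the claim.

We may thus replace any factor in \eqref{eq.gauge} by a translation. In particular, the law of $Y$ determines $e^{s\bar h}\langle p,\tau_se^g\rangle$. The second factor is positive and periodic in $s$, so $\bar h$ is determined. The averages $S^{-1}\int_0^Se^{-iks}\tau_s\,ds$ converge strongly, as $S\to\infty$, to the projection on the frequency $k$. Therefore the law of $Y$ determines the product of the zeroth Fourier components of $p$ and $e^g$, which is positive, and then also
\[
(e^{t_0H})_{0,k_1}(e^{t_1H})_{k_1,k_2}\cdots(e^{t_lH})_{k_l,0}.
\]
By Duhamel's formula, $e^{t\cL}$ is strongly continuous on $W^{1,2}$, and so is $e^{tH}$. Hence the derivative of $(e^{tH})_{j,k}$ at $t=0$ is $H_{j,k}$, and we obtain \eqref{eq.cycles}.

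\medskip
{\bf Step 2}. The set $\cN$ generates a discrete group. We identify it with $\ZZ$ when indexing the frequencies, which affects only the notation. Consider the directed graph on this group with an edge from $k$ to $k+n$ whenever $n\in\cN$ and $Q_n(k)\neq0$. We show that it is strongly connected. For this we use only that $\cN$ has more than two elements and that $U$ and $U-f'$ are not constant.

Suppose that a nonempty proper subset $S\subset\ZZ$ has no outgoing edge. As $Q_n$ has at most one zero, for each $n\in\cN$ there is at most one $k\in S$ with $k+n\notin S$. There are three cases.
\begin{itemize}
\item The set $S$ is finite. Then it is an arithmetic progression of step $|n|$ for every $n\in\cN$. There are two different steps, so $S=\{k\}$. Then $Q_n(k)=0$ for all $n\neq0$, i.e., $U+ikf$ is constant. Its real part $U$ is constant, a contradiction.
\item The complement of $S$ is finite. In the same way, it is a single point $k$, and $Q_n(k-n)=0$ for all $n\neq0$. Then $U-f'+ikf$ is constant, and so is $U-f'$, a contradiction.
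\item Both sets are infinite. The sets $S$ and $S+n$ differ by a finite set for all $n\in\cN$, and hence for $n=1$. So $S$ is a half-line up to a finite set. Choose $n\in\cN$ with $|n|\geq2$, pointing out of this half-line. Every residue class modulo $n$ contains $k\in S$ with $k+n\notin S$, a contradiction.
\end{itemize}

Every edge thus lies on a closed path through $0$. By Step 1, it is also an edge of the second model. In particular, $\cN\subset\tilde\cN$, and the vertex $0$ has both outgoing and incoming edges in the second graph. The latter means that $\tilde U$ and $\tilde U-\tilde f'$ are not constant. So the second graph is strongly connected too and, by symmetry, the two graphs coincide.

\medskip
{\bf Step 3}. Let $c_k$ be the product of the ratios $\tilde H/H$ of the matrix entries along a path from $0$ to $k$. It does not depend on the path, as we see by appending a fixed path from $k$ to $0$ and using Step 1. Hence $\tilde H_{j,k}=H_{j,k}c_j/c_k$ for $j\neq k$. Inserting a diagonal entry into a closed path through $0$ and $k$, we also get $\tilde H_{k,k}=H_{k,k}$. By \eqref{eq.matrix}, this gives $\tilde A=A$, $\tilde f_0=f_0$ and $\tilde U_0=U_0$.

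For $n\in\cN$ and large $k$, we have $c_{k+n}/c_k=\tilde Q_n(k)/Q_n(k)$. Writing $1$ as a sum of elements of $\cN$, we see that $c_{k+1}/c_k$ equals a rational function $r(k)$ for large $k$. Therefore, as rational functions,
\[
r(k)\,r(k+1)\cdots r(k+n-1)=\tilde Q_n(k)/Q_n(k),\qquad0<n\in\cN.
\]
Take $n\geq2$, and count the zeros minus the poles in a coset of $\ZZ$ in $\mathbb C$. On the left we obtain $n$ times the count for $r$. On the right we obtain $-1$, $0$ or $1$. So the count for $r$ is zero in every coset. Pairing the zeros and the poles within each coset, we can write $r(k)=z\,\rho(k+1)/\rho(k)$, with a constant $z\neq0$ and a rational function $\rho$. Thus
\begin{equation}\label{eq.rho}
\tilde Q_n(k)=z^nQ_n(k)\,\frac{\rho(k+n)}{\rho(k)},\qquad n\in\cN.
\end{equation}

Suppose that $\rho$ is not constant, and let $E(\zeta)$ be its order at $\zeta\in\mathbb C$. By \eqref{eq.rho}, $\sum_\zeta|E(\zeta+n)-E(\zeta)|\leq2$. Hence $E$ or $-E$ is the indicator of a progression of step $|n|$. There are two different steps, so $\rho$ is proportional to $(k-\zeta)^{\pm1}$ for some $\zeta\in\mathbb C$. As $\tilde Q_n$ is a polynomial, the pole in \eqref{eq.rho} must cancel.
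\begin{itemize}
\item For the exponent $+1$, this gives $Q_n(\zeta)=0$ for all $n\in\cN$, so $U+i\zeta f$ is constant.
\item For the exponent $-1$, it gives $Q_n(\zeta-n)=0$, so $U-f'+i\zeta f$ is constant.
\end{itemize}
Taking the real parts, we contradict \eqref{eq.cond} in both cases.

Thus $\tilde Q_n=z^nQ_n$. The coefficients of both models are real, so a comparison of $n$ and $-n$ gives $|z|=1$. After a translation of the second model, we have $(\tilde f,\tilde U)=(f,U)$. This pair is not constant, so the two models have a common period. The periodic function $u:=e^{\tilde g-g}$ solves $Au''+bu'=0$. Its derivative either vanishes identically or has no zeros, so $u$ is constant. Together with the equality of the means of $h$ and $\tilde h$, this gives $\tilde h=h$ and $\tilde b=b$.

\medskip
{\bf Step 4}. Finally, let $b$ and $h$ be smooth, and let \eqref{eq.cond} fail. Recall that $e^g$ and $p$ are the principal eigenfunctions of $H$ and of its adjoint, with the eigenvalue zero. If $U$ is constant, then so is $e^g$. If $U-f'$ is constant, then so is $p$. In both cases, \eqref{eq.gauge} shows that $Y$ is a Brownian motion with drift $\bar h$, as it is in every model with $h\equiv\bar h$.

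Otherwise, for some real $c\neq0$ and $c'$, the operator $H$ is one of
\[
H_0:=A\partial^2+f\,(\partial+c)+c',\qquad H_1:=H_0+f'.
\]
Let $\tilde H$ be the other one. The operator $\partial+c$ is invertible on smooth periodic functions, commutes with $\partial$, and satisfies $(\partial+c)H_0=H_1(\partial+c)$. So $\tilde H$ also has the principal eigenvalue zero, with a positive eigenfunction $e^{\tilde g}$. It corresponds to the model with $\tilde h=\bar h+\tilde g'$ and $\tilde b=f+2A\tilde g'$.

The principal eigenvalue is simple, so the intertwining matches the right and left principal eigenfunctions up to constants. These constants cancel in \eqref{eq.gauge}, because $\langle p,e^g\rangle=1$ in both models. Hence $Y$ has the same law in the two models. If they were translates of each other, the translation would preserve $f$, and hence $H_0$. Then $f'=0$ and $\cN$ would be empty, which is excluded. \qed

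\section{Appendix}

\emph{Proof of Theorem \ref{thm:generic}.}

\smallskip
{\bf Step 1}. We prove openness. Let Assumption \ref{ass:1} hold. By compactness, finitely many iterated brackets $Z_1,\dots,Z_l$ of the generators span the $3$-jets at every point. Consider the map
\[
x\mapsto\Big\{c\in\RR^l:\ \sum_jc_jv_{Z_j}(x)=0\Big\}
\]
from $M$ to the Grassmannian of subspaces of codimension $q$. It is an immersion, because a combination of the $v_{Z_j}$ that vanishes at $x$ can have any derivative there. So it separates the pairs near the diagonal. By Assumption \ref{ass:1}(ii) and compactness, it becomes an embedding after we add finitely many brackets. Conversely, the injectivity of this map implies (ii). Both the spanning property and the embedding property persist under small perturbations of the coefficients.

\smallskip
{\bf Step 2}. We prepare the proof of density. Let $J:=(q+1)\binom{q+3}{3}$ be the dimension of the space of $3$-jets, and put $r:=2J+2q$ and $s:=4r+3$. It suffices to find $Z_1,\dots,Z_r\in\fg$ such that, for all $x\neq x'$, the $2J\times r$ matrix of their $3$-jets at $x$ and $x'$ has rank $2J$. The matrices of smaller rank form a finite union of submanifolds of codimension at least $r-2J+1=2q+1$.

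We add to the coefficients a perturbation from a finite-dimensional linear space $\mathcal P$. We choose this space so that the $(s+1)$-jets of the perturbation at any two distinct points can be prescribed. For example, one can use polynomials of a sufficiently high degree in a Euclidean embedding of $M$, and their products with a finite spanning family of vector fields.

We use the following fact. Let $O$ be a manifold, and consider a submersion defined on $\mathcal P\times O$. The preimage of a submanifold of codimension greater than $\dim O$ has dimension less than $\dim\mathcal P$. Its projection to $\mathcal P$ is therefore a null set. In our applications, $O$ is an open set of points or of pairs of distinct points, and we use countably many local trivializations of the jet bundles.

\smallskip
{\bf Step 3}. Consider the general class. Fix a first-order operator $Z$, and let $O$ be the set of pairs of distinct points at which $v_Z\neq0$. Near each of the two points, a change of coordinates and a conjugation by a positive function turn $Z$ into $\partial_1$. These operations act invertibly on the jets of first-order operators. After them, $\mathrm{ad}_Z=[Z,\cdot]$ differentiates the coefficients in $x_1$.

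For another first-order operator $Z'$, put $Z_k:=\mathrm{ad}_Z^{4k}Z'$, $k=1,\dots,r$. The entries of the matrix in Step 2 are the derivatives $\partial_1^{4k}\partial^\gamma$, $|\gamma|\leq3$, of the coefficients of $Z'$. These derivatives are all different and have order at most $s$. Hence the matrix is a surjective affine function of the perturbation of $Z'$. By Step 2, for almost every perturbation of $Z'$, it has full rank on all of $O$.

Apply this to $(Z,Z')=(D_1,D_2)$, $(D_2,D_1)$ and $(D_1+D_2,D_2)$. By Fubini's theorem, all three conclusions hold for almost every perturbation of $(D_1,D_2)$. In addition, for almost every perturbation, $V_1$ and $V_2$ have no common zero, since this is a condition of codimension $2q>q$. Then at most one of $V_1$, $V_2$, $V_1+V_2$ vanishes at any given point. For any two points, one of the three fields is thus nonzero at both, and Assumption \ref{ass:1} follows.

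\smallskip
{\bf Step 4}. Consider the additive class. Here $\cL=\frac12\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$, with a constant positive definite matrix $a$. Choose linear coordinates in which $V_1=\partial_1$, and put $Z_k:=\mathrm{ad}_{D_1}^{4k}\cL\in\fg$, $k=1,\dots,r$. The matrix in Step 2 is a polynomial function of the $(s+1)$-jets of $(b,h_1)$ at the two points. It suffices to show that the algebraic set $\Sigma$ of the jets for which its rank is deficient has codimension at least $2q+1$.

Near each of the two points, write $h_1=\partial_1g$. Then $e^gD_1e^{-g}=\partial_1$, and
\begin{align*}
&e^gZ_ke^{-g}=(\partial_1^{4k}f)\cdot\nabla+\partial_1^{4k}U,\qquad f:=b-a\nabla g,\\
&U:=-\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_jg-\tfrac12\nabla g\cdot a\nabla g-f\cdot\nabla g.
\end{align*}
The map from the $(s+2)$-jets of $(b,g)$ to the $s$-jets of $(f,U)$ is a submersion. Indeed, the variation of $f$ can be prescribed through that of $b$. For a fixed $f$, the variation of $U$ is a second-order elliptic operator applied to the variation of $g$, and such an operator maps $(s+2)$-jets onto $s$-jets.

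As in Step 3, the matrix of the conjugated operators is a surjective linear function of the $s$-jets of $(f,U)$, and conjugation does not change its rank. Hence the preimage of $\Sigma$ under the linear surjection of jets $(b,g)\mapsto(b,\partial_1g)$ has codimension at least $2q+1$. The same is then true of $\Sigma$. By Step 2, Assumption \ref{ass:1} holds for almost every perturbation of $(b,h_1)$. \qed

\end{document}
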